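\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\GEN}[1]{\langle #1\rangle}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\GU}{GU}
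\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Irr}{Irr}

\title{The prime $5$ in finite rational groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Heged\H{u}s, a finite solvable group with rational character table has a normal and elementary abelian Sylow $5$-subgroup. We extend this theorem to all finite rational groups $G$ and describe the action of $G$ on $O_5(G)$. All the composition factors of order $5$ lie in $O_5(G)$, this subgroup is complemented, and it is a direct product of copies of $C_5^2$ which are permuted by $G$, the normalizer of each copy acting on it as the quaternion group of order $8$.
\end{abstract}

\maketitle

All groups below are finite. A group $G$ is \textit{rational} if it satisfies one, and hence both, of the following conditions.
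\begin{itemize}
\item All the entries of the character table of $G$ are rational.
\item Each $g\in G$ is conjugate to $g^m$ whenever $m$ is coprime to the order of $g$.
\end{itemize}
Quotients of rational groups are rational. The symmetric groups $\Sigma_n$ are rational, and so are the Frobenius group $\MM=C_5^2\rtimes Q_8$ and the wreath products $\MM\wr\Sigma_n$.

The composition factors of rational groups are now known. Gow \cite{Gow} showed that solvable rational groups are $\{2,3,5\}$-groups, and Feit and Seitz \cite{FS} found the non-abelian factors. Thompson \cite{Tho} proved that the cyclic factors have order at most $11$, and Guo, Liu and Xiong \cite{GLX} recently excluded $7$ and $11$. How the factors of order $5$ sit inside the group has been studied for solvable groups. Heged\H{u}s \cite{Heg} proved that in that case the Sylow $5$-subgroup is normal and elementary abelian. He also described the rational $\{2,5\}$-groups in terms of wreath products of $\MM$; see \cite{Deb} for an extension to modules for rational $2$-groups. When $3$ divides the order, \cite[Section 4.9]{Heg} gives a list of linear groups of degree $2$ and $4$ from which a chief factor might be induced. Deb\'on, Garc\'ia-Lucas and del R\'io \cite{DGR} worked through that list to show that a solvable rational group of order divisible by $15$ has an element of order $15$.

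We remove the solvability hypothesis from the theorem of Heged\H{u}s, and we show that every chief factor of order a power of $5$ is induced from $Q_8$. To our knowledge, part (3) below is new even for solvable groups.

\begin{maintheorem}\label{main}
Let $G$ be a finite rational group and let $V=O_5(G)$. Then:
\begin{enumerate}[\rm(1)]
\item $G/V$ has no composition factor of order $5$.
\item $V$ is a direct product of minimal normal subgroups of $G$, so it is elementary abelian, and it has a complement in $G$.
\item $V=U_1\times\dots\times U_n$ for some $n\ge0$, where the $U_i$ are subgroups of order $25$ which are permuted by $G$, and $N_G(U_i)/C_G(U_i)\cong Q_8$ for every $i$.
\end{enumerate}
In particular, there is a homomorphism $G\to\MM\wr\Sigma_n$ mapping $V$ isomorphically onto $O_5(\MM\wr\Sigma_n)$.
\end{maintheorem}

An element of odd order centralizes each $U_i$ that it normalizes, so it has non-trivial fixed points in $V$ if $V\neq1$. Hence we obtain the following consequence, whose last assertion is the result of \cite{DGR} when $G$ is solvable.

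\begin{maincorollary}
Let $G$ be a finite rational group. Then the Sylow $5$-subgroup of the solvable radical of $G$ is normal and elementary abelian, the Frattini subgroup of $G$ has order coprime to $5$, and the number of composition factors of order $5$ is even. If this number is positive, then $G$ has an element of order $5p$ for every prime $p\ne2,5$ dividing $|G|$.
\end{maincorollary}

We do not decide whether the image of $G$ in Theorem \ref{main} is always a full wreath product $\MM\wr T$, as it is for $\{2,5\}$-groups.

The proof depends on the classification of the finite simple groups, but not on the results of \cite{Heg} or \cite{GLX}. It borrows several ideas. The invariant symplectic form goes back to \cite{Gow}, and the counting of eigenspaces to \cite{Gow,Soa}. Reductions along abelian normal subgroups, the first half of condition (G1) below, and the study of paired summands and tensor decompositions appear in \cite{GLX}, where the obstructions are quartic invariants; these give no information for the prime $5$. Testing rationality on vectors whose components lie in different orbits is the method of \cite{DGR}.

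Let us set up the notation. Modules are finite right modules over $\F_5$, unless otherwise stated, and they are written additively. A \emph{point} is a subspace of dimension $1$. We say that $g$ \emph{doubles} a vector $v$ if $vg=2v$; in that case so does the $2$-part of $g$. A group has the \emph{eigenvector property} on a module if each vector is doubled by one of its elements. Such a group preserves no non-zero quadratic form.

Let $(W,B)$ be a symplectic space of dimension $d>0$. No element of $\Sp(W)$ doubles two vectors $u,v$ with $B(u,v)\ne0$. Thus each element doubles at most $5^{d/2}-1$ non-zero vectors, and
\begin{equation}\label{count}
\text{a subgroup of $\Sp(W)$ with the eigenvector property has more than $5^{d/2}$ $2$-elements.}
\end{equation}
Moreover, by polarization,
\begin{equation}\label{polar}
\text{if $a\in\Sp(W)$ and $B(w,wa)=0$ for every $w\in W$, then $a^2=1$.}
\end{equation}
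In particular, an element of $\Sp(W)$ centralizing a subgroup with the eigenvector property has order at most $2$.

Let $\E$ be a subfield of $\End(W)$ closed under adjoints. If the adjoint is trivial on $\E$, then $B$ is the trace of an alternating $\E$-bilinear form. Otherwise $B=\operatorname{Tr}_{\E/\F_5}(\delta h)$, with $h$ a Hermitian form and $\bar\delta=-\delta$, and we say that $W$ is \emph{Hermitian} over $\E$. Suppose that $W$ is Hermitian over $\F_{25}$, and let $\omega\in\F_{25}$ have order $3$. An element of $\Sp(W)$ normalizing $\F_{25}$ preserves $h(w,w)$ if it is linear, and changes its sign if it is antilinear. So for such elements, and for $h(w,w)\neq0$, we have:
\begin{equation}\label{herm}
\begin{gathered}
\text{an element fixing $w$ is linear, and an element doubling $w$ is antilinear;}\\
\text{if $g$ doubles $w$ and $g'$ doubles $\omega w$, then $wg'g^{-1}=\omega w$.}
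\end{gathered}
\end{equation}

We need four results from the literature.

\begin{proposition}[\cite{FS,Tho}]\label{factors}
A composition factor of a rational group is cyclic of order at most $11$, alternating, or one of $\PSp(4,3)$, $\Sp(6,2)$, $\Omega^+(8,2)$, $\PSL(3,4)$ and $\PSU(4,3)$.
\end{proposition}

The non-abelian groups in this list have order divisible by $6$, and their outer automorphism groups and Schur multipliers are $\{2,3\}$-groups. Let $\CC$ consist of the simple groups in the list together with $\PSL(2,7)$. A \emph{$\CC$-group} is a group with all its composition factors in $\CC$, and $O_\CC(H)$ is the largest normal $\CC$-subgroup of $H$.

\begin{proposition}[\cite{Ser}]\label{seress}
A primitive permutation group has a subset with trivial stabilizer, unless it contains the alternating group or is one of $43$ listed groups of degree at most $32$.
\end{proposition}

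If one of these exceptions is a $\CC$-group, then, by inspection, so are its point stabilizers. This is the reason for including $\PSL(2,7)$ in $\CC$.

\begin{proposition}[Hering; see {\cite[Appendix 1]{Lie}}]\label{hering}
Let $T\le\GL(k,5)$ be transitive on the non-zero vectors. Then $T\le\Gamma\mathrm{L}(1,5^k)$, or $T$ has a normal subgroup $\SL(a,5^b)$ or $\Sp(a,5^b)$ with $a\ge2$ and $ab=k$, or $k=2$ and $\SL(2,3)\unlhd T$.
\end{proposition}

The next statement is read from the tables in \cite{HM,JLPW}. For $A_n$ with $n\ge15$ one uses instead the lower bound $n(n-5)/4$ for the degree of a non-trivial irreducible module other than the fully deleted permutation module \cite{Jam}, and the bound $2^{\lfloor(n-3)/2\rfloor}$ for spin modules \cite{KT}.

\begin{proposition}\label{small}
Let $L$ be quasisimple with $\bar L=L/Z(L)\in\CC$, and let $X$ be a faithful absolutely irreducible $L$-module of dimension $x$ in characteristic $5$.
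\begin{enumerate}[\rm(a)]
\item Suppose that $5^{x-2}\le|\Aut(\bar L)|$ and $4\nmid|Z(L)|$. Then $X$ is realizable over $\F_{25}$, and either it is the fully deleted permutation module of an alternating group, or $x\le8$ and $L$ is a $\{2,3,5,7\}$-group. If $x\ge7$, then $X$ is orthogonal. If $x\le6$, then $L$ appears in the following table.
\[
\begin{array}{c|l|l}
x&X\text{ orthogonal}&X\text{ not orthogonal}\\\hline
2&&\SL(2,5)\\
3&A_5&\PSL(2,7),\ 3.A_6,\ 3.A_7\\
4&&\SL(2,5),\ \SL(2,7),\ \SL(2,9),\ 2.A_7,\ \Sp(4,3)\\
5&A_6&\PSp(4,3)\\
6&A_7,\ \PSp(4,3)&3.A_6,\ 6.A_6,\ 3.A_7,\ 6.A_7,\ 6.\PSL(3,4),\ 6.\PSU(4,3)
\end{array}
\]
The symplectic modules in the table are realizable over $\F_5$.
\item Suppose that $X$ is symplectic, with field of definition $\F_{5^f}$, and that $5^{fx/2}<2|\Aut(\bar L)|$. Then $(L,x)$ is one of $(\SL(2,5),2)$, $(\SL(2,5),4)$, $(\SL(2,9),4)$, $(\SL(2,7),8)$ and $(2.\PSU(4,3),20)$.
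\end{enumerate}
\end{proposition}

Character values, centralizer orders and maximal subgroups of individual groups are taken from \cite{Atlas,JLPW}.

\medskip
\underline{We begin with part (1) of Theorem \ref{main}.} It rests on the following observation.

\begin{lemma}\label{balance}
Let $R$ be a vector space over $\F_5$ and let $g\in\GL(R)$ be conjugate to its inverse. If $g$ permutes, up to sign, a basis of a hyperplane $R_0$, then $g$ acts on $R/R_0$ as $\pm1$.
\end{lemma}

\begin{proof}
A signed permutation matrix is similar to its inverse. So the eigenvalues $2$ and $2^{-1}=3$ have equal algebraic multiplicities both on $R$ and on $R_0$, and hence on $R/R_0$.
\end{proof}

\begin{lemma}\label{colouring}
Let $X$ be a rational group acting on a finite set $\Omega$, and let $R\ne1$ be an elementary abelian normal $5$-subgroup of $X$ acting faithfully on $\Omega$. Then there are $r\in R\setminus\{1\}$ and an $r$-invariant map $c:\Omega\to\{0,1,2\}$ such that no $g\in X$ preserving $c$ satisfies $r^g=r^2$.
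\end{lemma}

\begin{proof}
The linear forms on $R$ which vanish on some point stabilizer span the dual space $R^*$. Choose among them a basis $\lambda_1,\dots,\lambda_k$ of a hyperplane of $R^*$, and let $r$ generate their common kernel. Assign each $\lambda_j$ to one $R$-orbit on whose point stabilizer it vanishes.

Let $O$ be an orbit with $l>0$ forms assigned. After choosing a base point, these forms define a surjection $O\to\F_5^l$. Let $c$ be $1$ on the preimage of $0$, and $2$ on the preimages of the standard basis vectors. Let $c$ be $0$ at all the remaining points of $\Omega$. Then $c$ is $r$-invariant, and $c|_O$ determines the set of forms assigned to $O$. So an element $g$ preserving $c$ permutes the $\lambda_j$, and $r^g=r^{\pm1}$ by Lemma \ref{balance} applied to $R^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Let $G$ be a rational group of least order having $O_5(G)=1$ and a composition factor of order $5$. Let $N$ be a minimal normal subgroup. By minimality, $G/N$ has a minimal normal subgroup $R=M/N$ which is a $5$-group.

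Suppose that $N=\prod_{i\in\Omega}L_i$, with the $L_i$ non-abelian simple. Then $C_M(N)=1$ and $5\nmid|\operatorname{Out}(L_i)|$, so $R$ is faithful on $\Omega$. Take $r$ and $c$ as in Lemma \ref{colouring}, and a preimage $x\in M$ of $r$. If $i$ lies in a cycle of $r$ of length $l$, then $x^l$ induces an inner automorphism of $L_i$. Multiplying $x$ by an element of one factor from each cycle, we may assume that this automorphism has order $c(i)+1$ for every $i$. Let $m\equiv2\bmod 5$ be coprime to $|G|$, and let $x^g=x^m$. Then $g$ preserves $c$ and $r^g=r^2$, a contradiction.

Thus $N$ is an irreducible $\F_qG$-module for a prime $q\ne5$, and we identify $R$ with a complement of $N$ in $M$. As $O_5(G)=1$, we have $C_N(R)=0$. Since $G$ is rational, $N$ is absolutely irreducible and self-dual, so it has an invariant non-degenerate bilinear form $b$ which is symmetric or skew-symmetric. Moreover, $N$ is the orthogonal sum of the spaces $C_N(\ker\lambda)$, one for each point $\GEN\lambda$ of $R^*$. Fix $\lambda$ with $N_0=C_N(\ker\lambda)\ne0$, and fix $y\in R\setminus\ker\lambda$.

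We claim that for some $w\in N_0$ the values $b(w,wy^k)$, $1\le k\le4$, are not all equal. Assume otherwise. If $b$ is symmetric, then polarizing $b(w,w(y-y^2))=0$ shows that $y-y^2-y^3+y^4$ vanishes on $N_0$, although its square acts as $5$. If $b$ is not symmetric, then $q$ is odd, and polarizing $b(w,w(y-y^{-1}))=0$ gives $y=y^{-1}$ on $N_0$. This proves the claim. It follows that each element of $G$ fixing $w$ sends $\lambda$ to $\pm\lambda$.

The conjugates of $\lambda$ span $R^*$. Choose conjugates $(\lambda_j,w_j)$ of the pair $(\lambda,w)$ such that the $\lambda_j$ form a basis of a hyperplane, and let $r$ generate their common kernel. Then $r$ commutes with $\sum_jw_j$ and has order coprime to $q$. By rationality, some $g\in G$ fixes $\sum_jw_j$ and satisfies $r^g=r^2$. This element permutes the $w_j$, and so it permutes the $\lambda_j$ up to sign. This contradicts Lemma \ref{balance}.
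\end{proof}

\underline{Our next goal is to determine the chief factors.} We call $(H,W,Z)$ a \emph{good triple} if $W\ne0$ is a symplectic space, $H$ is an irreducible subgroup of $\Sp(W)$, $Z$ is a cyclic normal subgroup of $H$, and the following hold.
\begin{enumerate}[(G1)]
\item If $t\in H$ is a $5'$-element and $0\ne w\in C_W(t)$, then $w$ is doubled by an element of $C_H(t)$, and $t$ is inverted by an element of $C_H(w)$.
\item Every $\chi\in\Irr(H)$ with $Z\cap\ker\chi=1$ is rational-valued.
\item $O_\CC(H)$ has the eigenvector property on $W$.
\end{enumerate}
In that case $O_5(H)=1$, and $Z$ is a $5'$-group acting fixed-point-freely on $W$. The irreducible Brauer characters of a block are integral combinations of its ordinary characters. Hence (G2) implies that $W$ is absolutely irreducible, with rational Brauer character.

Let $V$ be a chief factor of order a power of $5$ of a rational group $G$, and let $K=G/C_G(V)$. Then $V$ is absolutely irreducible and self-dual, and $K$ has the eigenvector property, so the invariant form is alternating. Condition (G1) follows from the rationality of the product of $w$ and a $5'$-element lifting $t$, in a quotient of $G$ in which $V$ is minimal normal. Thus $(K,V,1)$ is a good triple, by Proposition \ref{factors}.

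If a group permutes the summands of a direct sum, then an element fixing or doubling a non-zero vector of one summand stabilizes that summand. So (G1) passes to the group induced on a summand by its stabilizer. The following lemma does the same for (G3).

\begin{lemma}\label{radical}
Let $N$ be a $\CC$-group with the eigenvector property on $\bigoplus_{i\in\Omega}W_i$, permuting the non-zero summands $W_i$, and let $N_1$ be the stabilizer of $W_1$. Then $O_\CC(N_1)$ has the eigenvector property on $W_1$.
\end{lemma}

\begin{proof}
We use induction on $|\Omega|$, and we may assume that $N$ is transitive and $|\Omega|>1$. Suppose first that $N$ is primitive on $\Omega$, with kernel $N_0$. If some subset $\Delta$ has stabilizer $N_0$, we may assume that $1\in\Delta$. Each non-zero $w\in W_1$ is a component of a vector with support $\Delta$, so $w$ is doubled by an element of $N_0\le O_\CC(N_1)$. If there is no such subset, then $N_1$ is a $\CC$-group, by Proposition \ref{seress}.

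In general, let $\Omega'$ be a maximal proper block containing $1$. By the primitive case, its stabilizer has a normal $\CC$-subgroup $N'$ with the eigenvector property on $\bigoplus_{i\in\Omega'}W_i$. Now apply induction to $N'$, and note that $O_\CC(N'\cap N_1)\le O_\CC(N_1)$.
\end{proof}

For an abelian $5'$-group $A$, an $A$-module $W$ and $D\le A$, let $W_D$ be the sum of the irreducible submodules of $W$ with kernel $D$.

\begin{lemma}\label{step}
Let $(H,W,Z)$ be a good triple, let $A\ge Z$ be an abelian normal subgroup of $H$, and let $W_D\ne0$. Let $H_1$ and $Z_1$ be the groups induced on $W_D$ by $N_H(D)$ and $A$. Then $W$ is induced from $W_D$, and $(H_1,W_D,Z_1)$ is a good triple.
\end{lemma}

\begin{proof}
The non-zero spaces $W_D$ are mutually orthogonal and $H$ permutes them transitively. Hence only (G2) remains to be checked. Let $\psi\in\Irr(H_1)$ be faithful on $Z_1\cong A/D$, and view it as a character of $N_H(D)$. By Clifford theory, $\psi^H$ is irreducible, and $\psi$ is the only constituent of its restriction to $N_H(D)$ which lies over characters of $A$ with kernel $D$. Since $D\cap Z=1$, the character $\psi^H$ is rational-valued, and hence so is $\psi$.
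\end{proof}

A good triple is \emph{reduced} if $Z$ is maximal among the abelian normal subgroups of $H$. Every good triple leads to a reduced one. Indeed, take a maximal abelian normal subgroup $A\ge Z$. If $A$ is cyclic, then $(H,W,A)$ is reduced, and otherwise Lemma \ref{step} lowers the dimension. We will show that reduced triples have dimension $2$. The next three lemmas provide the obstructions.

\begin{lemma}\label{invert}
Let $H\le\Sp(W)$ satisfy {\rm(G1)}, let $t\in H$ be a $5'$-element and let $a\in\Sp(W)$. Let $U$ be a non-degenerate $a$-invariant subspace of $C_W(t)$. If $a^g$ agrees with $a^{-1}$ on $U$ for every $g\in H$ inverting $t$, then $a^2$ is trivial on $U$.
\end{lemma}

\begin{proof}
Given $0\ne w\in U$, take $g\in C_H(w)$ inverting $t$. Then $B(w,wa)=B(w,wa^g)=B(w,wa^{-1})=-B(w,wa)$. Now use \eqref{polar}.
\end{proof}

By a \emph{tensor decomposition} for $H\le\Sp(W)$ we mean a decomposition $W=X_1\otimes_\E\dots\otimes_\E X_s$ of the following kind. The field $\E$ is closed under adjoints and normalized by $H$, the alternating or Hermitian form of $W$ over $\E$ is the product of forms on the $X_i$, and $H$ acts by products of semisimilarities, possibly permuting the factors. The forms on the $X_i$ are all Hermitian, or each of them is symmetric or alternating. In an alternating space all vectors count as isotropic.

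\begin{lemma}\label{swap}
Let $H\le\Sp(W)$ have the eigenvector property.
\begin{enumerate}[\rm(a)]
\item If $H$ permutes two complementary totally isotropic subspaces $W_1$ and $W_2$, then the stabilizer of $W_1$ is transitive on $W_1\setminus\{0\}$.
\item Consider a tensor decomposition with $s\ge2$, in which every factor has isotropic points and at most one is an orthogonal plane. Then $H$ is transitive on the $\E$-points spanned by products of isotropic vectors, and the stabilizer of each factor is transitive on its isotropic points.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $e\in W_1$ and $f\in W_2$ with $B(e,f)\ne0$. An element doubling $e+f$ cannot double both $e$ and $f$, so it sends $e$ to $2f$. Any two non-zero vectors $e$ admit a common $f$.

(b) Let $e=\bigotimes e_i$ and $f=\bigotimes f_i$, where $e_i$ and $f_i$ are isotropic and not orthogonal. Rescale so that $B(e,f)\ne0$. We claim that $w=e+f$ has no other expression as a sum of two products of isotropic vectors. For $s\ge3$ this is the uniqueness of the decomposition of such a tensor of rank two. For $s=2$, the tensor $w$ determines the planes $P_i=\GEN{e_i,f_i}$. In the bilinear case one of them is orthogonal, so it has just two isotropic points, and the claim follows. In the Hermitian case, contracting $w$ with itself along the second factor gives an endomorphism of $P_1$ with eigenvectors $e_1,f_1$ and eigenvalues $h(e,f)$ and $\overline{h(e,f)}$. These are different because $B(e,f)\ne0$, and again the claim follows.

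As in (a), an element doubling $w$ sends $e$ to $2f$. In a factor which is not an orthogonal plane, any two isotropic points are both non-orthogonal to a third one. This gives the first assertion. For the second, consider the $H$-orbits on the disjoint union of the sets of isotropic points of the factors. The multiset of the orbits of $\GEN{e_1},\dots,\GEN{e_s}$ does not depend on $e$, and we may vary one $e_i$ at a time.
\end{proof}

\begin{lemma}\label{plane}
Let $U$ be a Hermitian plane over $\F_{25}$ and let $\Gamma\le\Sp(U)$ normalize $\F_{25}$. Suppose that $\omega\in\Gamma$, that $\Gamma/\GEN\omega$ is a $2$-group, and that every vector with trivial stabilizer is doubled by an element of $\Gamma$. Then the Brauer character of the $\F_5\Gamma$-module $U$ is not rational.
\end{lemma}

\begin{proof}
Modulo scalars, the normalizer of $\F_{25}$ in $\Sp(U)$ is $\Sigma_5\times\GEN\tau$, where $\tau$ is antilinear and sends each point to its orthogonal. Associate with a non-isotropic point $P$ the $3$-cycle given by the map which is $\omega$ on $P$ and $1$ on $P^\perp$. This is a bijection, under which $\Sigma_5$ acts by conjugation and $\tau$ by inversion.

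We may assume that the image of $\Gamma$ lies in $D\times\GEN\tau$, with $D=\GEN{(1\,3\,2\,4),(1\,2)}$. The cycles $(1\,2\,3)$ and $(1\,3\,5)$ have trivial centralizer in $D$. By \eqref{herm}, the non-zero vectors in these two points have trivial stabilizer and are doubled by antilinear elements. Their images can only be $(1\,2)\tau$ and $(1\,3)(2\,4)\tau$. So $\Gamma$ has a linear $2$-element $g$ of order $4$ modulo scalars. Its eigenvalues have the form $\lambda,\lambda^{-5}$, with $\lambda$ of order $8$. Then $\omega g$ has an eigenvalue of order $24$, whereas $\varphi(24)>4=\dim_{\F_5}U$.
\end{proof}

Until Proposition \ref{chief} we fix a reduced triple $(H,W,Z)$. Put $d=\dim W$ and $H_0=C_H(Z)$, and let $\theta$ be a faithful linear character of $Z$. We record four facts.
\begin{enumerate}[(R1)]
\item \emph{Every $\psi\in\Irr(H_0\mid\theta)$ has values in $\Q(\theta)$.} Indeed, $\psi$ is the Clifford correspondent of the rational character $\psi^H$.
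\item \emph{If $x\in H_0$ has order coprime to $|Z|$, then the generators of $\GEN x$ are conjugate in $H_0$.} By the second orthogonality relation, $\Irr(H_0\mid\theta)$ separates the classes of such elements, and by (R1) it takes rational values on them.
\item \emph{If $F\unlhd H$ is nilpotent and $Z\le F\le H_0$, then $Z(F)=Z$ and $F/Z$ is abelian of squarefree exponent.} This is the standard consequence of the fact that the characteristic abelian subgroups of $F$ lie in $Z$.
\item \emph{The components of $H$ are $\CC$-groups, and the primes dividing $|Z|$ are at most $11$.} Indeed, a component or a normal subgroup of prime order not contained in $O_\CC(H)$ centralizes it, and by (G3) and \eqref{polar} this centralizer has exponent at most $2$.
\end{enumerate}

\begin{lemma}\label{layer}
$H$ has no components.
\end{lemma}

\begin{proof}
Suppose that $L$ is a component and let $M$ be the product of its conjugates, so that $Z(M)\le Z$. Let $W_1$ be a homogeneous component of $W$ as a $ZM$-module, and let $L=L_1,\dots,L_r$ be the conjugates acting non-trivially on $W_1$. Since $Z$ is fixed-point-free, each $L_i$ is faithful on $W_1$, and $M=L_1\cdots L_r$ if $Z(L)\ne1$.

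\emph{Step 1. None of the following can happen.}
\begin{enumerate}[(i)]
\item $M=L\cong\SL(2,5)$, its constituents on $W$ have dimension $2$, $8\nmid|Z|$, and $C_\Lambda(L)$ is central in the group $\Lambda$ induced by $H_0$ on $W_1$. (The first two conditions imply that $H_0$ stabilizes $W_1$.)
\item $|Z|$ divides $6$ and $L$ is $3.A_7$ or $6.A_7$.
\item $|Z|$ divides $6$, $M=L\cong3.A_6$ and $\dim W_1=6$.
\end{enumerate}
In case (i), (R2) for elements of order $5$ gives $\Lambda/C_\Lambda(L)\cong\Sigma_5$. A double cover of $\Sigma_5$ has a faithful character of degree $6$ with a value $\sqrt{\pm2}$ over the $4$-cycles, and one of degree $4$ with a value $\sqrt{\pm3}$ over the elements of order $6$. They yield two irreducible characters of $\Lambda$ over one extension of $\theta$ to $C_\Lambda(L)$. Evaluating them on suitable elements of a single coset of $L$, we get two values whose ratio has square $\pm2/3$. By (R1), $\Q(\theta)$ contains $\sqrt6$ or $\sqrt{-6}$, so $8$ divides $|Z|$.

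In case (ii), the outer automorphisms of $L$ invert its centre. So the elements of order $7$ of $L$ are not real in $H_0$, against (R2).

In case (iii), $W=W_1$, because $L$ has only one faithful irreducible $\F_5$-module of dimension $6$. The group $H_0$ centralizes $Z(L)$ and, by (R2), fuses the elements of order $5$. Hence it induces $M_{10}$ on $A_6$, and it has an element $g$ of order $8$. The product of $g$ with a generator of $Z(L)$ has an eigenvalue of order $24$. This is impossible for a rational Brauer character of degree $6$.

\emph{Step 2. The tensor decomposition.} If $W_1$ is totally isotropic, then it is paired with exactly one other homogeneous component $W_2$. Apply Lemma \ref{swap}(a) to $W_1\oplus W_2$. By Proposition \ref{hering} and (R4), $r=1$, $L\cong\SL(2,5)$ and $\dim W_1=2$, which is case (i). Thus $W_1$ is non-degenerate. Let $H_1$ be the group induced on $W_1$ by its stabilizer, let $M_1$ be the image of $M$, and let $C=C_{H_1}(M_1)$. We claim that
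\begin{equation}\label{primes}
\text{if a prime $\ell\ne2,5$ divides $|L|$ but not $|Z(L)|$, then $\ell$ does not divide $|C|$.}
\end{equation}
Otherwise take $a\in L$ and $b\in C$ of order $\ell$. Since $a$ is non-trivial on $[W_1,b]$, we may replace $b$ by a power and assume that $a$ is non-trivial on the fixed space of $t=ab$. As $\ell\nmid|Z(M_1)|$, each element inverting $t$ inverts $a$. This contradicts Lemma \ref{invert}.

Let $\E$ be the centre of the simple algebra generated by $ZM$ on $W_1$. The adjoint inverts $Z\subseteq\E$, and $-1$ is not a power of $5$ modulo $4$ or modulo $11$. So $Z$ is a $\{2,3,7\}$-group and $4\nmid|Z|$. The $\E$-algebras generated by the $L_i$, and their common centralizer, are closed under adjoints. They give a tensor decomposition
\[
W_1=X_1\otimes_\E\dots\otimes_\E X_r\otimes_\E Y
\]
for $H_1$, where $X_i$ is an absolutely irreducible $\E L_i$-module and $M$ is trivial on $Y$. If $Y$ is an anisotropic orthogonal plane, we \emph{enlarge} $\E$ to the quadratic extension generated by the rotations of $Y$. Then $W_1$ becomes Hermitian and $\dim Y=1$. Discard $Y$ if it has dimension $1$, and let $s$ be the number of factors left. All of them have isotropic points. Put $f=[\E:\F_5]$.

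\emph{Step 3. $s=1$.} Suppose that $s\ge2$. Let $x$ be the dimension of some $X_i$ and let $\nu$ be its number of isotropic points. By Lemma \ref{swap}(b), $\nu$ divides $f|\Aut(\bar L)|$. As $\nu\ge5^{x-2}f$, Proposition \ref{small}(a) applies to every $X_i$. Hence $f$ is a $\{2,3,7\}$-number, and $f\le2$ in the bilinear case.

In the fully deleted permutation module of $A_n$, $n\ge11$, the isotropic vectors $(1,2,3,4,0,\dots,0)$ and $(1,1,2,2,3,3,4,4,0,\dots,0)$ have different patterns of equal coordinates, against transitivity. So $L$ is a $\{2,3,5,7\}$-group and $\nu$ has no prime divisor greater than $7$. But $5^j-1$ has a primitive prime divisor greater than $7$ for all $j\ge3$ with $j\ne6$. The usual formulas for $\nu$ then leave the following spaces:
\begin{itemize}
\item the symplectic plane over $\F_5$, with $\nu=6$;
\item orthogonal spaces over $\F_5$ with $(x,\nu)=(3,6)$, $(4,36)$ or $(6,756)$;
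\item Hermitian spaces with $(f,x,\nu)=(2,2,6)$, $(6,2,126)$ or $(2,3,126)$.
\end{itemize}
Comparing with the table, and excluding $3.A_7$ by (ii), we conclude that either $L\cong\SL(2,5)$, $x=2$ and $f\le2$, or $L\cong A_5$, $x=3$ and $f=1$.

If $r\ge3$, take $a_i\in L_i$ of order $3$ and let $t=a_1a_2a_3$. An element inverting $t$ sends $a_1$ to some $a_i^{-1}$. This contradicts Lemma \ref{invert} for $a_1$ and the subspace on which $a_1$, $a_2$ and $a_3$ agree. So $r\le2$ and $H_1/M_1C$ is a $2$-group. By \eqref{primes}, all the $3$-elements of $H_1$ lie in $M_1$.

Suppose that $W_1$ is Hermitian. In each factor choose two orthogonal non-isotropic vectors, and let $u$ and $u'$ be the two resulting products, scaled so that $h(u,u)=1$ and $h(u',u')=2$. As in Lemma \ref{swap}(b), $u+u'$ has no other decomposition of this kind. Since $h(2u',2u')\ne\pm1$, an element doubling $u+u'$ doubles both $u$ and $u'$. The same holds for $u+\omega u'$. By \eqref{herm}, some $3$-element fixes $u$ and sends $u'$ to $\omega u'$. However, $L_i$ has determinant $1$ on the plane $X_i$, so the eigenvalues of an element of $M_1$ on $u$ and $u'$ are mutually inverse.

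Hence $\E=\F_5$. If $\dim Y\ge2$, then the isotropic points of $Y$ are permuted transitively by a $3'$-group, so their number is not divisible by $3$. In particular $Y$ is not symplectic. As $W_1$ is symplectic, it follows that $r=1$, $L\cong\SL(2,5)$ and $Y$ is orthogonal of dimension at least $2$. Then $|Z|=2$, $W_1=W$ and $H_1=H$. The $3'$-group $C$ has no components, by (R4). Also $C\ne Z$, since otherwise $[H:L]\le2$ and $W$ would not be absolutely irreducible. By (R3), the Fitting subgroup of $C$ is an extraspecial $2$-group. It is not $D_8$, which has a characteristic cyclic subgroup of order $4$, so it contains $Q_8$. Therefore $Y$ is of plus type and its dimension is a multiple of $4$. But then its number of isotropic points is divisible by $3$.

\emph{Step 4. The final contradiction.} Now $W_1=X_1$; let $x=\dim_\E X_1$. If $x=2$, then we are in case (i). This is clear if $\E$ was not enlarged, as $H_0$ is then $\E$-linear. If it was enlarged, then $W_1=W$, and $C$ is a $3'$-subgroup of the dihedral group of order $12$. So $C$ is abelian and $C=Z$ has order $2$. Thus $x\ge3$.

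Suppose that we are in the bilinear case. Then $|C|\le2$ and, by \eqref{count}, Proposition \ref{small}(b) applies. If $x=8$ or $x=20$, then an element $t\in L$ of order $7$ has a fixed space of dimension $2$ and a cyclic centralizer in $\Aut(\bar L)$. So $C_{H_1}(t)$ is abelian, against (G1) and \eqref{polar}. If $x=4$, then some $t\in L$ of order $3$ has a fixed space of dimension $2$. By (G1), $t$ is inverted by a $2$-element $g$ fixing a non-zero vector in that space. Then $g$ is trivial on that space and has order $4$ on its orthogonal. So $g^2$ is a non-central involution of $L$, and there is none.

Hence $W_1$ is Hermitian. Let $|\E|=q^2$ and let $a$ be the number of automorphisms of $L$ fixing the isomorphism class of $X_1$. By \eqref{count}, $q^x<f(q+1)a$, so Proposition \ref{small}(a) applies. Suppose that $7$ or $9$ divides $|Z|$, so that $q\ge125$. By \eqref{primes}, $L$ is not $A_n$ with $n\ge7$. Then $a\le2520$ for $x=3$, $a\le51840$ for $x=4,5$, and $a<2\cdot10^9$ for $x\ge6$, and the inequality fails. Thus $|Z|$ divides $6$. If $X_1$ were orthogonal, then \eqref{primes} would give $|Z|\le2$, and $Y$ would be symplectic. So $L$ is in the last column of the table and $\E=\F_{25}$. Moreover, $|C|\le6$, and if $3\nmid|Z(L)|$ then $|C|\le4$, with $|C|\le2$ unless $X_1$ is symplectic. Apart from (ii) and (iii), the following cases remain. In each of them $t\in L$ has order $3$.
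\begin{itemize}
\item $L$ is $\Sp(4,3)$, $\PSp(4,3)$ or $6.\PSU(4,3)$. Some $t$ has the eigenvalue $\omega$ with multiplicity $3$, and all its other eigenvalues equal to $1$. It fixes a non-isotropic vector but is inverted by no linear element, against (G1) and \eqref{herm}.
\item $L\cong\PSL(2,7)$. The fixed space of $t$ has $\E$-dimension $1$, and $|C_{H_1}(t)/\GEN t|\le4$. This contradicts (G1) and \eqref{count}.
\item $x=4$ and $L\not\cong\Sp(4,3)$, or $x=6$ and $\bar L$ is $A_6$ or $\PSL(3,4)$. Some $t$ has a fixed space of $\E$-dimension $2$. Its image has a centralizer in $\Aut(L)$ of order at most $18$ if $x=4$, and at most $36$ if $x=6$. In the latter case $t$ is conjugate to $\omega t$. So $|C_{H_1}(t)/\GEN t|\le24$, which again contradicts (G1) and \eqref{count}.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{four}
If $4$ divides $|Z|$, then $d=2$ and $H\cong Q_8$.
\end{lemma}

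\begin{proof}
Let $z\in Z$ have order $4$. Its two eigenspaces $W_1$ and $W_2$ are totally isotropic, of dimension $k=d/2$. The group $T=C_H(z)$ is faithful on $W_1$ and, by Lemma \ref{swap}(a), transitive on $W_1\setminus\{0\}$. By Lemma \ref{layer}, only the solvable cases of Proposition \ref{hering} can occur.

Suppose that $k=2$ and $\SL(2,3)\unlhd T$. Then $Z=\GEN z$ and $T=H_0$. By (R2), the elements of order $3$ are real in $T$, so $|T|=96$. Hence $T$ contains a Sylow $2$-subgroup of $\GL(2,5)$, and thus an element with eigenvalues $1$ and $2$ on $W_1$. It is not inverted in $T$, against (G1).

So $T\le\Gamma\mathrm L(1,5^k)$. The cyclic group $D=T\cap\GL(1,5^k)$ has order at least $(5^k-1)/k$, and $\varphi(|D|)\le2k$ because the Brauer character is rational. Thus $k=1$, or $k=2$ and $|D|=12$. In the second case $|H|=48$, and $O_3(D)$ makes $W$ a Hermitian plane over $\F_{25}$, against Lemma \ref{plane}. In the first case $H$ is a subgroup of order $8$ of $\SL(2,5)$.
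\end{proof}

Let $F$ be the Fitting subgroup of $H_0$. By Lemma \ref{layer} and (R3), $C_{H_0}(F)=Z$. The commutator map is a non-degenerate alternating form on $F/Z$, so $|F/Z|=e^2$ for some $e=\prod p^{m_p}$, and $H_0/F$ embeds in $\prod\Sp(2m_p,p)$. Therefore
\begin{equation}\label{order}
|H|\le\varphi(|Z|)\,|Z|\,e^{2\log_2e+3}\quad\text{and}\quad d=\varphi(|Z|)\,ey\ \text{ for some integer }y.
\end{equation}

We can pass to smaller dimensions as follows. Let $A\le F$ with $A\cap Z=1$. Then $U=C_W(A)$ is non-degenerate of dimension $d/|A|$. Let $\Gamma$ be the group induced on $U$ by $N_H(A)$. It has the normal subgroup $\bar F=C_F(A)/A$. The Brauer character of $U$ is rational, because its values are averages of those of $W$ over cosets of $A$. If $w\in U$ has trivial stabilizer in $\bar F$, then $C_F(w)$ meets $Z$ trivially, so it is abelian and equals $A$. Hence
\begin{equation}\label{local}
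\text{if $w\in U$ has trivial stabilizer in $\bar F$, then the elements of $H$ fixing or doubling $w$ normalize $A$.}
\end{equation}

\begin{lemma}\label{nodim4}
It is not possible that $U$ is a Hermitian plane over a field $\F_{25}$ normalized by $\Gamma$, with $\bar F$ linear and equal to $Q_8$, $\GEN\omega\times Q_8$ or $\GEN\omega\times D_8$.
\end{lemma}

\begin{proof}
By \eqref{local} and Lemma \ref{plane}, it suffices to show that $\omega\in\Gamma$ and that $\Gamma/\GEN\omega$ is a $2$-group. This is clear for $\GEN\omega\times D_8$. In the other cases \eqref{local} applies to all non-zero vectors, and the linear elements of $\Gamma$ form a subgroup of $\Sigma_4$ modulo scalars. By \eqref{herm}, on each of the $20$ non-isotropic points some $3$-element acts as $\omega$. The non-scalar $3$-elements fix at most $8$ points in all, so $\omega\in\Gamma$. A non-scalar $3$-element would now give one with eigenvalues $1$ and $\omega$, against (G1) and \eqref{herm}.
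\end{proof}

\begin{lemma}\label{odd}
If $|Z|>2$ and $4\nmid|Z|$, then $d=2$ and $H\cong C_3\rtimes C_4$.
\end{lemma}

\begin{proof}
We have $e^{2\log_2e+3}\le\min\{125^{e-1},2\cdot25^{e-1}\}$. Also $\varphi(|Z|)\ne4$, and $\varphi(|Z|)|Z|\le5^{\varphi(|Z|)/2}$ if $\varphi(|Z|)\ge6$. So \eqref{count} and \eqref{order} give $|Z|\in\{3,6\}$ and $y=1$. Thus $W$ is Hermitian of dimension $e$ over $\F_{25}$, and $e$ is a $\{2,3\}$-number. The Sylow $3$-subgroup of $F$ has exponent $3$, as otherwise it would have a non-central characteristic abelian subgroup. If $e$ is even, we can choose $A$ of order $e/2$, against Lemma \ref{nodim4}.

Suppose that $e>1$ is odd, and choose $A$ of order $e/3$. Then $U$ has dimension $3$ over $\F_{25}$ and $O_3(\bar F)$ is extraspecial of order $27$. Modulo scalars, $\Gamma\le C_3^2\rtimes\GL(2,3)$, and the antilinear elements are those of determinant $-1$. Only $12$ points are fixed by non-scalar elements of $\bar F$, and \eqref{local} applies to the others. If $3$ divides $[\Gamma:\bar F]$, then $\Gamma$ contains a Sylow $3$-subgroup of $\GU(3,5)$, and so an element with eigenvalues $1,1,\omega$. Its fixed plane has $20$ non-isotropic points, and (G1) and \eqref{herm} give a contradiction.

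So, modulo scalars, $\Gamma$ lies in the extension of $C_3^2$ by a semidihedral group of order $16$. The antilinear $2$-elements of this group are $12$ involutions, each fixing $31$ points, and $36$ elements of order $8$, each fixing at most $3$ points because its square has three distinct eigenvalues. They fix at most $480$ points. But there are $525$ non-isotropic points, and at least $513$ of them must be fixed by such elements.

Hence $e=1$ and $d=2$. By \eqref{count}, $H$ is a subgroup of order $12$ of $\SL(2,5)$.
\end{proof}

\begin{lemma}\label{two}
$|Z|>2$.
\end{lemma}

\begin{proof}
Otherwise $H=H_0$ and $F$ is extraspecial of order $2^{1+2m}$, with $m\ge1$. Every normal subgroup $E$ of $H$ with $Z<E\le F$ is extraspecial, and it is not $D_8$. If $|E|=2^{1+2k}$, then its faithful irreducible module has dimension $2^k$. This module is orthogonal if $E$ has plus type and symplectic if $E$ has minus type, and $E$ has $4^k+2^k-2$ or $4^k-2^k-2$ non-central involutions, respectively. The fixed spaces of these involutions have half the dimension. Counting vectors gives two facts. If $E\not\cong Q_8$ acts on a symplectic space, with its central involution acting as $-1$, then some points, but not all, lie in these fixed spaces. If $E$ has plus type and $k\ge3$, then the same holds for the isotropic points of its irreducible module. In both cases the normalizer of $E$ is intransitive on the isotropic points.

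Suppose that some $E$ has plus type. Then $W=X\otimes Y$, with $X$ the irreducible $E$-module and $Y$ symplectic. By Lemma \ref{swap}(b), $|E|=2^5$, the group $C_F(E)$ is $Z$ or $Q_8$, and $|H|$ is divisible by $36(|Y|-1)/4$, hence by $27$. So $C_F(E)\cong Q_8$, and $H/F\le\mathrm O^+(4,2)\times\Sigma_3$ contains $C_3^3$. Then $H$ has an element $t=a\otimes b$, with $a$ and $b$ of order $3$. Each element inverting $t$ inverts $a\otimes1$, against Lemma \ref{invert}.

Thus $F$ has minus type and $F/Z$ is an irreducible $H$-module. Write $W=X\otimes Y$, with $X$ the irreducible $F$-module and $Y$ orthogonal. If $Y$ has isotropic points, then $F\cong Q_8$ by Lemma \ref{swap}(b). So $Y$ affords an absolutely irreducible projective representation of $H/F\le\Sigma_3$. Hence it is a hyperbolic plane on which a $3$-element acts non-trivially, which is impossible. If $Y$ is an anisotropic plane, then its rotations make $W$ Hermitian over $\F_{25}$, and a subgroup $A$ of order $2^{m-1}$ contradicts Lemma \ref{nodim4}. Therefore $W=X$.

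The faithful irreducible character of $F$ extends to a Sylow $2$-subgroup of $H$, by means of $W$. Hence it extends to some $\chi\in\Irr(H)$, by \cite[8.16 and 11.31]{Isa}. By (G2) and Gallagher's theorem, $\chi$ is rational-valued and $T=H/F$ is a rational group. For $g\in H$, the value $\chi(g)^2$ is $0$ or $|C_{F/Z}(g)|$, and $\chi$ does not vanish on a whole coset of $F$. So all the fixed spaces $C_{F/Z}(g)$ have even dimension, that is, $T\le\Omega^-(2m,2)$. The latter group has $2^{2m(m-1)}$ unipotent elements, so \eqref{count} gives $2^{2m^2+1}>5^{2^{m-1}}$ and $m\le5$.

Being rational and irreducible, $T$ is absolutely irreducible. This excludes $m=1,2$, where $\Omega^-(2m,2)$ is $C_3$ or $A_5$. For $m=3,4,5$, the group $\Omega^-(2m,2)$ is not rational, so $T$ lies in an irreducible maximal subgroup; these are listed in \cite{Atlas,BHR}. If $m=4$, then $T$ lies in $\PSL(2,16).2$ or $\PGL(2,7)$. Their rational subgroups with trivial $O_2$ have order less than $8^2$, which is too small. If $m=3$ or $m=5$, then $T$ lies in $\GU(m,2)$, in $\Sigma_3\wr\Sigma_m$ or, for $m=5$, in $A_{12}$. The first group is not absolutely irreducible. An irreducible subgroup of $A_{12}$ is primitive on $11$ or $12$ letters, so it contains an $11$-cycle, and these are not real in $A_{12}$.

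Finally let $T\le\Sigma_3\wr\Sigma_m$. Then $T\cap C_3^m\ne1$, since $O_2(T)=1$ and $T$ does not embed in $\Sigma_m$. This intersection is invariant under an $m$-element permuting the coordinates cyclically, so it contains an element $a$ with no trivial coordinate. The centralizer of $a$ in $\mathrm O^-(2m,2)$ is $\GU(m,2)\le\Omega^-(2m,2)$, and $a$ is inverted by a product of $m$ transvections. As $m$ is odd, $a$ is not real in $T$, a contradiction.
\end{proof}

So a reduced triple has $d=2$, and $H$ is $Q_8$ or $C_3\rtimes C_4$. Both groups are semiregular on the non-zero vectors $u$, and each $u$ is doubled by exactly one element $q_u$. The map $\GEN u\mapsto q_u$ is a bijection from the six points to the six elements of order $4$. To discard $C_3\rtimes C_4$ we must return to the rational group.

\begin{proposition}\label{chief}
Let $V$ be a chief factor of order a power of $5$ of a rational group $G$. Then $V$ is a direct sum of planes $U_i$ permuted by $G$, and the stabilizer of each $U_i$ induces $Q_8$ on it.
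\end{proposition}

\begin{proof}
Let $K=G/C_G(V)$. Reducing the triple $(K,V,1)$ gives $V=\bigoplus U_i$, with the planes $U_i$ permuted transitively. Suppose that the stabilizer $K_i$ of $U_i$ induces $C_3\rtimes C_4$. A linear character of order $4$ of this group gives $K$-conjugate characters $\nu_i$ of the groups $K_i$. Call $\nu_i(q_u)=\pm\sqrt{-1}$ the \emph{sign} of a non-zero $u\in U_i$. Signs are preserved by $K$ and by scalars.

As $\nu_1^K=\overline{\nu_1}^K$, Mackey's formula gives $j\ne1$ with $\nu_1\nu_j=1$ on $K_1\cap K_j$. Call two indices with this property \emph{linked}. If two planes are linked, then no element doubles a vector in one and a vector of the same sign in the other.

Suppose that $1$ is linked to both $2$ and $3$. Take $u_i\in U_i$, with $u_1$ and $u_2$ of one sign and $u_3$ of the other. Elements doubling $u_1+u_2+u_3$ and $-u_1+u_2+u_3$ double $u_3$, and they send $u_1$ to $2u_2$ and to $-2u_2$, respectively. Their quotient acts as $-1$ on $U_1$ and trivially on $U_3$, which is absurd. So the indices are partitioned into linked pairs, and $K$ permutes these pairs.

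Let $\{1,2\}$ be one of them, and let $Y$ be the group induced on $U_1\oplus U_2$ by its stabilizer. It contains $(q_{u_1},q_{u_2})$ whenever $u_1$ and $u_2$ have opposite signs, so $O=O_3(Y)\cong C_3^2$. Equal signs give $s\in Y$ interchanging the planes, with $s^2=-1$. Since $s$ interchanges $\nu_1$ and $\nu_2=\overline{\nu_1}$, the group $Y/O$ is non-abelian of order $8$, and $C_Y(s)\le O\GEN s$. The element $s$ centralizes some $c\in O\setminus\{1\}$, and $sc$ is not conjugate to $(sc)^5=sc^{-1}$. So some $\psi\in\Irr(Y)$ has a Galois conjugate $\psi'\ne\psi$. Neither of them is trivial on $O$, as $Y/O$ is rational.

The characters of $K$ induced by $\psi$ and $\psi'$ coincide. By Mackey's formula there is another linked pair $\{3,4\}$ such that, on the stabilizer of both pairs, $\psi'$ shares a constituent with the conjugate of $\psi$ attached to $\{3,4\}$. Fix $u_3$ and $u_4$ of the same sign, and let $u_1$ and $u_2$ vary with opposite signs. An element doubling $u_1+u_2+u_3+u_4$ acts as $(q_{u_1},q_{u_2})$ on $U_1\oplus U_2$, and its action on $U_3\oplus U_4$ does not depend on $u_1$ and $u_2$. Thus some subgroup of $K$ is trivial on $U_3\oplus U_4$ and induces $O$ on $U_1\oplus U_2$. This rules out a common constituent.
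\end{proof}

\underline{It remains to show that the chief factors split off.} Write $Q_8=\{\pm1,\pm\ii,\pm\jj,\pm\kk\}$, acting on $U=\F_5^2$. The \emph{colour} of $u\in U\setminus\{0\}$ is the subgroup $\GEN{q_u}$. The three colours correspond to the three $Q_8$-orbits, and they are invariant under scalars.

\begin{lemma}\label{blocks}
Let $S$ act on a sum $V=\bigoplus_{i=1}^nU_i$ of copies of $U$ through a homomorphism $S\to Q_8\wr\Sigma_n$, and suppose that $V\rtimes S$ is rational.
\begin{enumerate}[\rm(a)]
\item For $i\ne j$, the common stabilizer of $U_i$ and $U_j$ induces $Q_8\times Q_8$ on $U_i\oplus U_j$.
\item If $\{i,j\}$ and $\{k,l\}$ are different $2$-subsets, then some element stabilizing all these planes acts as $1$ on one of $U_i\otimes U_j$ and $U_k\otimes U_l$, and as $-1$ on the other.
\item If the non-zero components of $v\in V\setminus\{0\}$ are all equal, then $C_S(v)$ is rational.
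\item If $O_5(S)=1$, then $C_S(U_1)$ has no composition factor of order $5$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Doubling $u_i+u_j$, with components of different colours, gives the pairs $(q_{u_i},q_{u_j})$. They generate $Q_8\times Q_8$.

(b) Label the planes involved as $1,2,3$ or $1,2,3,4$, with $1$ in only one of the two subsets. Take $u_1,u_2,u_3$ of different colours and, if there is a fourth plane, $u_4=u_3q$ with $q\in Q_8$. Double $\sum u_i$, and do it again with $u_1$ replaced by a vector $u_1'$ such that $q_{u_1'}=-q_{u_1}$. The quotient of the two elements is $-1$ on $U_1$ and $1$ on $U_2$. We are done if it is trivial on the other planes. Otherwise there are four planes, and it interchanges $u_3$ and $u_4$. If this happens for every $q$, then taking quotients again gives $(1,1,q,q^{-1})$ for every $q\in Q_8$. The product of these elements for $q=\ii,\jj,\kk^{-1}$ is $(1,1,1,-1)$.

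(c) Let $\Delta$ be the diagonal copy of $U$ in the sum of the planes supporting $v$. All its non-zero vectors have the same stabilizer $C$, and an element doubling one of them stabilizes $\Delta$. So $N_S(\Delta)/C=Q_8$. Identify $V$ with $\Irr(V)$ by means of the symplectic form, and let $\sigma$ be a Galois automorphism squaring the fifth roots of unity. For $w\in\Delta\setminus\{0\}$ and $\chi\in\Irr(C)$, the character $w\chi$ of $VC$ induces an irreducible rational character of $VS$. Hence $\sigma$ acts on $\Irr(C)$ in the same way as an element doubling $w$. Thus $\ii$, $\jj$ and $\kk=\ii\jj$ all act as $\sigma$, and so $\sigma$ acts trivially. These automorphisms $\sigma$ generate the Galois group.

(d) By (c), $C=C_S(U_1)$ is rational. By Theorem \ref{main}(1), it suffices to exclude a minimal normal $5$-subgroup $R$ of $C$. If $R$ stabilized all the planes, it would be subnormal in $S$. So $R$ is faithful on $\{2,\dots,n\}$. Take $r$ and $c$ as in Lemma \ref{colouring}. The space $V/[V,r]$ is a sum of copies of $U$, one for each cycle of $r$, and colours are well defined in them.

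Choose $v\in V$ as follows. Its component $u\in U_1$ has $q_u=\ii$. On each other cycle, its image is zero, has colour $\GEN\jj$ or has colour $\GEN\kk$, according as $c$ is $0$, $1$ or $2$. The rationality of the element $rv$ gives $s_1\in S$ with $r^{s_1}=r^2$ and $vs_1\equiv2v\bmod[V,r]$. Then $s_1$ preserves $c$ and acts on $U_1$ as $\ii$. Permuting $\ii,\jj,\kk$ cyclically gives similar elements $s_2$ and $s_3$, acting on $U_1$ as $\jj$ and $\kk$. Now $s_1s_2s_3^{-1}$ lies in $C$, preserves $c$ and conjugates $r$ to $r^2$, a contradiction.
\end{proof}

\begin{lemma}\label{cohomology}
Let $G$ be rational, let $S=G/O_5(G)$, and let $V$ and $W$ be chief factors of $G$ of order a power of $5$. Then $H^2(S,W)=0$. If $V\rtimes S$ is rational, then $\Ext^1_{\F_5S}(V,W)=0$.
\end{lemma}

\begin{proof}
In Lemma \ref{step} the components of $H$ centralize $A$, so if $H$ has components then so does $H_1$. By Lemma \ref{layer}, the group of a good triple has no components. Hence each of its non-trivial normal subgroups contains a non-trivial normal $5'$-subgroup, which has no non-zero fixed vectors. Therefore
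\begin{equation}\label{vanish}
\text{if $(H,X,Z)$ is a good triple and $1\ne N\unlhd H$, then $H^i(N,X)=0$ for all $i\ge0$.}
\end{equation}
The group $C_S(W)$ has no composition factor of order $5$, and the Schur multipliers of its composition factors are $5'$-groups. By induction along a composition series, its first and second cohomology groups with coefficients in $\F_5$ vanish. Thus $H^2(S,W)=H^2(S/C_S(W),W)=0$.

The reduction of $V$ by Lemma \ref{step} yields chains $S=S_0\ge\dots\ge S_r$ and $V=V_0\supset\dots\supset V_r$. Put $N_k=C_{S_k}(V_k)$. Then $V_{k+1}=(V_k)_{D_k}$ for a subgroup $D_k$ of an abelian normal subgroup $A_k$ of $S_k/N_k$. By the proof of Proposition \ref{chief}, $V_r$ is one of the planes $U_i$ and $S_r/N_r\cong Q_8$. Each $N_k$ is normal in $N_r$, so by Lemma \ref{blocks}(d) it has no composition factor of order $5$.

Suppose that $E_k$ is a non-split $S_k$-module with quotient $V_k$ and submodule $W_k$, where $W_k$ is obtained from $W_0=W$ by applying Lemma \ref{step} with the images of $A_0,\dots,A_{k-1}$. If $N_k$ acted non-trivially on $W_k$, then \eqref{vanish} and the inflation-restriction sequence would give $H^0(N_k,W_k)=H^1(N_k,W_k)=0$, and $E_k$ would split. So $N_k$ acts on $E_k$ as a $5$-group, hence trivially. If $k<r$, then $E_k=\bigoplus_D(E_k)_D$, with $D$ running over the subgroups of $A_k$. As $E_k$ does not split, $W_{k+1}=(W_k)_{D_k}$ is non-zero, and $E_k$ is induced from the non-split module $E_{k+1}=(E_k)_{D_k}$. Thus a non-split $E_0$ leads to a non-split module $E_r$ for $Q_8$, against Maschke's theorem.
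\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2) and (3)]
By Proposition \ref{chief}, (3) follows from (2). We prove (2) by induction on $|G|$. Write $P=O_5(G)$, assume that $P\ne1$, and let $W\le Z(P)$ be a minimal normal subgroup of $G$. By induction, $G/W=V\rtimes S$, where now $V=P/W=\bigoplus U_i$ is completely reducible and is as in Lemma \ref{blocks}. Since $H^2(S,W)=0$, we may identify $S$ with a complement of $P$ in $G$.

We first show that $P$ is abelian. Commutators give an $S$-homomorphism $\Lambda^2V\to W$. Suppose that $[U_i,U_j]\ne0$ for some $i\ne j$. Then $W$ is a quotient of $X=\bigoplus U_k\wedge U_l$, where $\{k,l\}$ runs over the $S$-orbit of $\{i,j\}$. By Lemma \ref{blocks}(a) and (b), $\End_S(X)=\F_5$. Moreover, $X$ has an invariant non-degenerate symmetric form. As $W$ is self-dual, it also embeds in $X$, and the composite $X\to W\to X$ must be an isomorphism. So $W$ has a non-zero invariant quadratic form, against the eigenvector property.

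Hence $[U_i,U_j]=0$ for $i\ne j$. Let $w_i\in W$ be the commutator of a symplectic basis of $U_i$. The group $S$ permutes the $w_i$, so if $P$ is not abelian they span $W$. Choose $J$ such that $\{w_j:j\in J\}$ is a basis of a hyperplane $W_0$; it is not empty because $\dim W\ge2$. Let $v\in V$ have support $J$ and equal non-zero components. Then $[v,V]=W_0$, so the $P$-classes lying over $v$ form an affine line $\ell$ with translation group $W/W_0$. By Lemma \ref{balance}, the stabilizer of $J$ in $S$ acts on $W/W_0$ by $\pm1$.

The group $C_S(v)$ therefore acts on $\ell$ as a subgroup of the dihedral group of order $10$. This subgroup is rational by Lemma \ref{blocks}(c), so it has order at most $2$. Each $s\in S$ doubling $v$ induces the affine map $x\mapsto(x^s)^{1/2}$ of $\ell$. Its linear part is $\pm\frac12\neq1$, so it has exactly one fixed point. These elements $s$ form a coset of $C_S(v)$, so they give at most two maps. But each $x\in P$ is conjugate to $x^2$, so each of the five points of $\ell$ is fixed by one of them. This contradiction shows that $P$ is abelian.

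Suppose that $P$ has exponent $25$. Then the fifth power map sends some irreducible summand $V_0$ of $V$ isomorphically onto $W$, and the preimage $P_0$ of $V_0$ in $P$ is a lift of $V_0$ to $\mathbb Z/25\mathbb Z$. By Lemma \ref{cohomology}, $H^1(S,\End(V_0))=0$, so all such lifts are isomorphic. One of them is induced from the lift of the $Q_8$-module $U$. In it, an element $x$ of order $25$ lying in one summand is not conjugate to $x^6$, since the stabilizer of that summand acts as a $2$-group. This contradicts rationality.

Thus $P$ is elementary abelian, and Lemma \ref{cohomology} gives $P\cong V\oplus W$ as $S$-modules.
\end{proof}

\end{document}
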